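# A SHORT PROOF OF ROOT-$n$ NORMALITY IN THE PARTIALLY LINEAR VARYING COEFFICIENT MODEL

Claude

*Autonomous unpublished manuscript*

In this paper we give a short proof of the main theorem of Ahmad, Leelahanon and Li (2005) on series estimation of a partially linear varying coefficient model. Under the original assumptions, we prove both the $\sqrt n$-normality of the estimator of the constant coefficients and the consistency of its sandwich variance estimator. The response and the parametric regressors are treated as one vector. A single use of Pythagoras' identity shows that the cross-product matrix of their series residuals is within $o_p(\sqrt n)$ of that of the true errors, and the estimation error is a ratio of two blocks of this matrix. The same proof covers a misspecified model.

**1. Introduction.** Semiparametric regression lets one estimate a few coefficients at the parametric rate while leaving the rest of the regression function unspecified. The basic example is the partially linear model

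$$Y_i=w_i'\gamma+\delta(z_i)+u_i,\qquad i=1,\ldots,n, \tag{1}$$

studied with kernels by Robinson (1988) and Speckman (1988), and with series by Donald and Newey (1994). Li (2000) treats the case of an additive $\delta$. Replacing $\delta(z_i)$ by a varying coefficient term in the sense of Hastie and Tibshirani (1993) gives

$$Y_i=w_i'\gamma+x_i'\beta(z_i)+u_i,\qquad E[u_i|w_i,x_i,z_i]=0. \tag{2}$$

The main theorem of Ahmad, Leelahanon and Li (2005), hereafter ALL, states that the series estimator of $\gamma$ in (2) is $\sqrt n$-normal and that its asymptotic variance can be estimated consistently.

The difficulty in (2) is that $E[w_i|x_i,z_i]$ need not have the varying coefficient form. The error in projecting $w_i$ on functions of that form is then orthogonal to the series terms, but its conditional mean is not zero. ALL split the residual of $w_i$ into five pieces and expand four cross products into fifteen terms, which they handle with five lemmas. Two of their bounds need repair as printed. For the first term of their (33), the Cauchy–Schwarz inequality gives $O_p(\sqrt{K/n})$ rather than $O_p(K/n)$, where $K$ is the number of series terms. For the first term of their (32), the summands are treated as uncorrelated although each depends on the whole sample. The consistency of the middle factor of the sandwich is asserted without details.

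Later work proves related results under other conditions. Cattaneo, Jansson and Newey (2018a) allow many more terms in (1), where the series can approximate the conditional mean of $w_i$. Cattaneo, Jansson and Newey (2018b) drop this requirement, but their Assumption 3 then calls for an approximation error of order $o(n^{-1/2})$, while ALL need only $o(n^{-1/4})$. Both papers assume fourth moments. Cheng, Honda and Li (2016) treat splines with clustered data. They combine a conditional central limit theorem with a separate analysis of the bias and uniform bounds on spline projections.

In this paper we prove the theorem of ALL from one lemma, whose proof consists of one variance inequality and one identity. We regress $w_i$ and $Y_i-w_i'\gamma$ on the series terms together, and use only the orthogonality that their two errors have in common. The conditional mean of $w_i$ never appears. Bias and variance need no separate treatment, and neither do the numerator and denominator of the estimator. We need no convergence rate for the estimator of $\beta(\cdot)$, and the limit law comes from the ordinary i.i.d. central limit theorem.

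Several ingredients are borrowed. The bound on the sample Gram matrix, and its use to control projected noise, are from Newey (1997) and also appear in ALL. That the approximation errors of a series estimator enter the bias as a product goes back to Donald and Newey (1994). Newey and Robins (2018) view the limit of the estimator in (1) as a ratio of expected conditional covariances, and they discuss the remainder of order $K/\sqrt n$ that also arises here. Our treatment of the variance estimator adapts the way Shah and Peters (2020) control squared products of residuals. Our contribution is the reduction of the whole theorem to Lemma A.1 and the short proof that results.

**2. Estimation.** In (2), let $w_i$, $x_i$ and $z_i$ have dimensions $q$, $d$ and $r$, and write $g(x,z)=x'\beta(z)$. For $l=1,\ldots,d$, choose a vector $p_l^{k_l}(z)$ of $k_l$ base functions, where $k_l$ depends on $n$. The series regressors are

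$$p^K(x,z)=\bigl(x_1p_1^{k_1}(z)',\ldots,x_dp_d^{k_d}(z)'\bigr)',\qquad K=\sum_{l=1}^dk_l .$$

Let $Y$, $W$ and $P$ have $i$th rows $Y_i$, $w_i'$ and $p^K(x_i,z_i)'$. Let $M=P(P'P)^-P'$ be the orthogonal projection on the column space of $P$, with $(\cdot)^-$ a generalized inverse. Least squares regression of $Y$ on $(W,P)$ gives the estimator and residual vector

$$\hat\gamma=(\hat\varepsilon'\hat\varepsilon)^-\hat\varepsilon'(I-M)Y,\qquad \hat u=(I-M)(Y-W\hat\gamma), \tag{3}$$

where $\hat\varepsilon=(I-M)W$ has rows $\hat\varepsilon_i'$. For vectors and matrices, $\|A\|^2=\operatorname{tr}(A'A)$.

DEFINITION 2.1. Let $\mathcal G$ be the linear space of functions $\sum_{l=1}^dx_lh_l(z)$ in which each $h_l$ is continuous and $E[x_{il}^2h_l(z_i)^2]<\infty$. Let $\bar{\mathcal G}$ be its closure in $L_2$. We write $m(x_i,z_i)$ for the componentwise orthogonal projection of $w_i$ on $\bar{\mathcal G}$, and $\varepsilon_i=w_i-m(x_i,z_i)$.

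ALL take $m$ to be the nearest element of $\mathcal G$ itself. The two definitions agree whenever such an element exists. The three assumptions below are theirs. We omit only the boundedness of $E[w_i|x_i,z_i]$, which follows from compactness. The support of $(x_i,z_i)$ is denoted by $\mathcal S$.

ASSUMPTION 2.1. (i) The observations $(Y_i,w_i,x_i,z_i)$ are i.i.d., and $(w_i,x_i,z_i)$ has compact support; (ii) $\operatorname{var}[Y_i|w_i,x_i,z_i]$ is bounded.

ASSUMPTION 2.2. There are nonsingular matrices $B=B_K$ for which $P^K=Bp^K$ satisfies the following: (i) the eigenvalues of $Q=E[P^K(x_i,z_i)P^K(x_i,z_i)']$ are bounded below by a positive constant not depending on $K$; (ii) $\sup_{\mathcal S}\|P^K\|\le\zeta_0(K)$, where $\zeta_0(K)^2K/n\to0$.

ASSUMPTION 2.3. There are $\delta_1,\ldots,\delta_d>0$ such that: (i) each $f\in\{g,m_1,\ldots,m_q\}$ admits coefficients $\alpha_f=\alpha_{fK}$ with $\sup_{\mathcal S}|f-P^{K\prime}\alpha_f|=O(\sum_lk_l^{-\delta_l})$; (ii) $\min_lk_l\to\infty$ and $\sqrt n\sum_lk_l^{-2\delta_l}\to0$.

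THEOREM 2.1 [Ahmad, Leelahanon and Li (2005)]. *Let model* (2) *and Assumptions* 2.1–2.3 *hold, and let $\Phi=E[\varepsilon_i\varepsilon_i']$ be positive definite. Put $\Omega=E[u_i^2\varepsilon_i\varepsilon_i']$ and $\Sigma=\Phi^{-1}\Omega\Phi^{-1}$. Then:*

(i) $\sqrt n(\hat\gamma-\gamma)\to N(0,\Sigma)$ *in distribution.*

(ii) $\hat\Phi^{-1}\hat\Omega\hat\Phi^{-1}\to\Sigma$ *in probability, where*

$$\hat\Phi=n^{-1}\sum_{i=1}^n\hat\varepsilon_i\hat\varepsilon_i',\qquad \hat\Omega=n^{-1}\sum_{i=1}^n\hat u_i^2\hat\varepsilon_i\hat\varepsilon_i' .$$

The Appendix contains the proof. By iterated expectations, $\Omega=E[\sigma_i^2\varepsilon_i\varepsilon_i']$ with $\sigma_i^2=E[u_i^2|w_i,x_i,z_i]$, which is the form used by ALL. If $\sigma_i^2$ is a constant $\sigma^2$, then $\Sigma=\sigma^2\Phi^{-1}$. As ALL observe, this is the variance bound of Chamberlain (1992).

Part (ii) needs some care, because $u_i$ has only two moments and the uniform rate $\zeta_0(K)(\sqrt{K/n}+\sum_lk_l^{-\delta_l})$ in Theorem 2.2 of ALL need not tend to zero. For example, the rate conditions allow $d=1$, $\delta_1=0.9$ and $\zeta_0(K)=K\asymp n^{0.3}$. We therefore work with the Euclidean lengths of the residual vectors.

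**3. An extension.** The proof uses $E[u_i|w_i,x_i,z_i]=0$ only to obtain orthogonality relations, and these also hold when (2) is merely a best approximation. For a general response $Y_i$, define $\gamma=\Phi^{-1}E[\varepsilon_iY_i]$. Let $g$ be the projection of $Y_i-w_i'\gamma$ on $\bar{\mathcal G}$, and let $u_i=Y_i-w_i'\gamma-g(x_i,z_i)$.

THEOREM 3.1. *Suppose that $\Phi$ is positive definite, that $E[Y_i^2|w_i,x_i,z_i]$ is bounded, and that Assumptions* 2.1–2.3 *hold for the $g$ just defined. Then both conclusions of Theorem* 2.1 *hold, whether or not model* (2) *is true.*

For related results on projection parameters in linear regressions of growing dimension, see Kuchibhotla, Rinaldo and Wasserman (2020) and Chang, Kuchibhotla and Rinaldo (2023).

## APPENDIX

Below, $C$ is a finite constant that does not depend on $n$ and may change from line to line. Dropping the subscript $i$ stacks the observations as rows. Thus $e_i=(\varepsilon_i',u_i)'$ gives the $n\times(q+1)$ matrix $e=(\varepsilon,u)$.

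We first record what the assumptions say about these errors. Each component of $p^K$ is bounded and has the form $x_lh(z)$. It lies in $\bar{\mathcal G}$ even if $h$ is discontinuous, since continuous functions are dense in $L_2$ of the finite measure $D\mapsto E[x_{il}^2\mathbf 1\{z_i\in D\}]$. By Assumption 2.3, $g$ and the $m_j$ are uniform limits of linear combinations of such components, so they too are bounded and lie in $\bar{\mathcal G}$. Assumption 2.1, Definition 2.1 and (2) now give

$$\begin{gathered}\|\varepsilon_i\|\le C,\qquad E[u_i^2|w_i,x_i,z_i]\le C,\qquad E[\varepsilon_iu_i]=0,\\ E[f(x_i,z_i)e_i]=0\quad\text{for all }f\in\bar{\mathcal G}.\end{gathered} \tag{4}$$

PROOF OF THEOREM 2.1. The sample counterpart of $e$ is

$$\hat e=(I-M)(W,\;Y-W\gamma)=(\hat\varepsilon,\check u),$$

where $\check u=(I-M)(Y-W\gamma)$. Lemma A.1, proved at the end of this Appendix, shows that

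$$\hat e'\hat e=e'e+o_p(\sqrt n),\qquad \|\hat e-e\|=o_p(n^{1/4}). \tag{5}$$

The first relation yields (i), and the second then yields (ii).

PROOF OF (i). The upper left block of the first relation and the law of large numbers give $\hat\Phi\to\Phi$ in probability. The upper right block gives $\hat\varepsilon'\check u=\varepsilon'u+o_p(\sqrt n)$. Substitute $(I-M)Y=\hat\varepsilon\gamma+\check u$ in (3). With probability tending to one,

$$\sqrt n(\hat\gamma-\gamma)=\hat\Phi^{-1}\frac{\hat\varepsilon'\check u}{\sqrt n}=\hat\Phi^{-1}\Bigl(\frac1{\sqrt n}\sum_i\varepsilon_iu_i+o_p(1)\Bigr).$$

By (4), the i.i.d. vectors $\varepsilon_iu_i$ have mean zero and finite variance $\Omega$. The central limit theorem and Slutsky's theorem give (i). $\square$

PROOF OF (ii). It remains to show that $\hat\Omega\to\Omega$. By (3), $\hat u=\check u-\hat\varepsilon(\hat\gamma-\gamma)$. Since $\|\hat\varepsilon\|^2=n\operatorname{tr}\hat\Phi=O_p(n)$, part (i) shows that the subtracted vector has length $O_p(1)$. Hence (5) and (4) give

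$$\|\hat u-u\|=o_p(n^{1/4}),\qquad \max_i\|\hat\varepsilon_i\|\le C+\|\hat\varepsilon-\varepsilon\|=o_p(n^{1/4}).$$

Put $\psi_i=u_i\varepsilon_i$ and $\hat\psi_i=\hat u_i\hat\varepsilon_i$. From $\hat\psi_i-\psi_i=(\hat u_i-u_i)\hat\varepsilon_i+u_i(\hat\varepsilon_i-\varepsilon_i)$ we get

$$\|\hat\psi-\psi\|^2\le2\|\hat u-u\|^2\max_i\|\hat\varepsilon_i\|^2+2\sum_iu_i^2\|\hat\varepsilon_i-\varepsilon_i\|^2 .$$

The first term is $o_p(n)$. The matrix $\hat\varepsilon-\varepsilon$ is a function of the regressors $(w_i,x_i,z_i)_{i\le n}$. Given these, the second term has expectation at most $C\|\hat\varepsilon-\varepsilon\|^2=o_p(n)$, so it is $o_p(n)$ by the conditional Markov inequality.

Thus $\|\hat\psi-\psi\|=o_p(\sqrt n)$. By the law of large numbers $\psi'\psi/n\to\Omega$, and in particular $\|\psi\|=O_p(\sqrt n)$. Therefore

$$\|\hat\Omega-\psi'\psi/n\|\le n^{-1}\bigl(2\|\psi\|\,\|\hat\psi-\psi\|+\|\hat\psi-\psi\|^2\bigr)=o_p(1).\qquad\square$$

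PROOF OF THEOREM 3.1. The preceding proof and Lemma A.1 use model (2) only through (4) and the identity $Y_i-w_i'\gamma=g(x_i,z_i)+u_i$, which now holds by definition. We check the statements about $u_i$ in (4). Its conditional second moment is bounded because $w_i$, $g$ and $E[Y_i^2|w_i,x_i,z_i]$ are bounded. It is orthogonal to $\bar{\mathcal G}$ by the definition of $g$. Finally, since $\varepsilon_i$ is orthogonal to $m$ and $g$, we have $E[\varepsilon_iu_i]=E[\varepsilon_iY_i]-\Phi\gamma=0$. $\square$

It remains to establish (5).

LEMMA A.1. *Under Assumptions* 2.1–2.3 *and* (4), *$\hat e'\hat e=e'e+o_p(\sqrt n)$ and $\|\hat e-e\|=o_p(n^{1/4})$.*

PROOF. A nonsingular change of basis leaves $M$ unchanged, so we may take the rows of $P$ to be $p_i'$, with $p_i=Q^{-1/2}P^K(x_i,z_i)$. Then $E[p_ip_i']=I$ and $\|p_i\|\le\zeta=C\zeta_0(K)$. Since $K=E\|p_i\|^2\le\zeta^2$, we have $K^2/n\le\zeta^2K/n\to0$. That is, $K=o(\sqrt n)$.

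By Assumption 2.3, there is a nonrandom matrix $A$ such that

$$(W,\;Y-W\gamma)=PA+s+e.$$

Here the approximation error $s_i=(m(x_i,z_i)',g(x_i,z_i))'-A'p_i$ has components in $\bar{\mathcal G}$ and satisfies $\|s_i\|\le\rho_n$ for constants $\rho_n=o(n^{-1/4})$. In particular, $\|s\|=o(n^{1/4})$.

For i.i.d. pairs of vectors $(a_i,b_i)$, bounding the variance of each entry by its second moment gives

$$E\Bigl\|\sum_i\bigl(a_ib_i'-E[a_ib_i']\bigr)\Bigr\|^2\le nE\bigl[\|a_1\|^2\|b_1\|^2\bigr].$$

Apply this to $(p_i,p_i)$, $(p_i,e_i)$ and $(s_i,e_i)$. By (4), the last two products have mean zero and $E[\|e_i\|^2|x_i,z_i]\le C$. We obtain

$$E\|P'P/n-I\|^2\le\zeta^2K/n,\qquad E\|P'e\|^2\le CnK,\qquad E\|s'e\|^2\le Cn\rho_n^2. \tag{6}$$

By the first bound, with probability tending to one all eigenvalues of $P'P$ are at least $n/2$. On that event the second bound gives

$$\|Me\|^2\le2\|P'e\|^2/n=O_p(K)=o_p(\sqrt n).$$

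So $\Delta=M(e+s)$ satisfies $\|\Delta\|\le\|Me\|+\|s\|=o_p(n^{1/4})$.

Because $(I-M)P=0$, we have $\hat e=(I-M)(e+s)=e+s-\Delta$. Hence $\|\hat e-e\|\le\|s\|+\|\Delta\|=o_p(n^{1/4})$. Moreover $\hat e'\Delta=0$, so Pythagoras' identity gives $\hat e'\hat e=(e+s)'(e+s)-\Delta'\Delta$. Therefore

$$\|\hat e'\hat e-e'e\|\le2\|s'e\|+\|s\|^2+\|\Delta\|^2=o_p(\sqrt n),$$

where the third bound in (6) controls $\|s'e\|$. $\square$
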